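\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf e}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Massive MIMO Multicasting with Arbitrarily Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a base station (BS) with $M$ antennas that sends one message to $K$ users over Rayleigh fading channels through a single beamformer. For fixed $K$ and $M\to\infty$, Xiang, Tao and Wang expressed the optimal max-min signal-to-interference-plus-noise ratio (SINR) through the harmonic mean of the channel attenuations. We determine the optimal SINR up to a factor $1+o(1)$ as $M\to\infty$, uniformly over all $K$ and all attenuations. The answer is a deterministic variational formula of Parisi type. In particular, it gives the exact limit when $K$ is proportional to $M$. We deduce a necessary and sufficient condition for the harmonic-mean formula to hold. For equal attenuations the condition is $K=o(M)$. We also find the best SINR of a noncooperative network with local channel knowledge, both under weak interference and under fixed transmit powers with $K$ proportional to $M$.
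\end{abstract}

\begin{IEEEkeywords}
Physical layer multicasting, massive MIMO, max-min beamforming, Parisi formula, spherical perceptron.
\end{IEEEkeywords}

\section{Introduction}
Live video, software updates and public warnings are requested by many receivers at once. Multicasting serves them with one transmission, and its advantage grows with the audience. Thus the audience of interest is often comparable to, or larger than, even a massive antenna array.

Max-min multicast beamforming is NP-hard \cite{Sid}, and semidefinite relaxation approximates it within a factor of order $K$ \cite{Luo}. Orders of growth of the multicast capacity, where the transmit covariance may have any rank, were found in \cite{Jindal}. Massive MIMO makes exact answers possible. Xiang, Tao and Wang \cite[Theorems 1 and 3]{Xiang} showed that for fixed $K$, attenuations $\beta_k$, noise power $\sigma^2$ and transmit power $E/M$, the optimal SINR tends to
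\begin{equation}\label{old}
\frac{E}{\sigma^2\sum_{k=1}^K1/\beta_k}.
\end{equation}
Later, max-min power control for prescribed precoders with estimated channels was solved in \cite{Sadeghi}. The structure of optimal multigroup beamformers and its large-array form were obtained in \cite{Dong}. Also, Ball's complex plank theorem \cite{Ball} implies a lower bound of the form \eqref{old} for any $K$, with $M\beta_k$ replaced by the squared channel norms. These results do not determine the optimum when $K$ is comparable to $M$, where the channels are far from jointly orthogonal.

In that regime the problem is a complex relative of the spherical perceptron \cite{Gardner}. For real weights and nonconvex potentials, variational formulas were predicted in \cite{Gyorgyi,MZ}. The formula for bounded continuous potentials at fixed density was recently proved in \cite{OpenAI}. See \cite{CM} for another approach and an account of related results, including that of Fu and Sohn on random potentials. Multicasting differs from the model of \cite{OpenAI} in three respects. The inner products of beamformers are complex, the constraints are hard, and neither $K/M$ nor the spread of the attenuations need be bounded.

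This paper makes three contributions. First, and mainly, we find the asymptotically optimal SINR with no assumption on $K$ or on the attenuations. Second, we characterize the systems for which \eqref{old} remains correct. Third, we apply the result to networks in which each BS has only local channel state information (CSI).

Section II gives the model. Section III states the main theorem and compares it with \eqref{old}. Sections IV and V prove the converse and achievability parts. Section VI treats local CSI, and Section VII concludes.

{\sl Notations}: Vectors are boldface, $(\cdot)^H$ is the Hermitian transpose, and $x_+=\max(x,0)$. The letters $\xi,\xi',\xi_k$ denote independent $\mathcal{CN}(0,1)$ variables, and $W_t$ is complex Brownian motion with $\E|W_t|^2=t$. The uniform probability measure on the unit sphere of $\CC^M$ is $\omega_M$. The gradient and Laplacian on $\CC=\mathbb R^2$ are $\nabla$ and $\nabla^2$. ``With high probability'' (w.h.p.) means with probability tending to one.

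\section{System Model}
We use the model of \cite{Xiang}, with $N$ cells and $K$ single-antenna users in each. The channel from BS $j$ to user $k$ of cell $i$ is $\sqrt{\beta_{j,i,k}}\,\bh_{j,i,k}^H$. The attenuations $\beta_{j,i,k}>0$ are deterministic, and the vectors $\bh_{j,i,k}\sim\mathcal{CN}({\bf 0},{\bf I}_M)$ are independent. If BS $j$ uses power $p_j$ and a unit beamformer $\bw_j$, then
\begin{equation}
\mathrm{SINR}_{i,k}=\frac{p_i\beta_{i,i,k}|\bh_{i,i,k}^H\bw_i|^2}{\sigma^2+I_{i,k}},\qquad
I_{i,k}=\sum_{j\ne i}p_j\beta_{j,i,k}|\bh_{j,i,k}^H\bw_j|^2 .
\end{equation}
The number of users, the powers and the attenuations may all depend on $M$.

We recall three facts about Gaussian vectors. Let $\mathbf z$ be centered Gaussian, and let $A$ be closed, symmetric and convex. Anderson's inequality \cite{Anderson} says that $\PP(\mathbf z+t\bx\in A)$ is nonincreasing in $t\ge0$. The S-inequality \cite{LO} says that if $\PP(\mathbf z\in A)=\PP(|g|\le s)$ with $g$ real standard normal, then $\PP(\mathbf z\in tA)\le\PP(|g|\le ts)$ for $0\le t\le1$. Finally, a $K\times M$ matrix with independent $\mathcal{CN}(0,1)$ entries has norm at most $(1+o(1))(\sqrt M+\sqrt K)$ w.h.p.

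\section{Asymptotic Analysis with Perfect CSI}
Fix a cell $i$, and put $\bh_k=\bh_{i,i,k}$ and $c_k=(\sigma^2+I_{i,k})/(p_i\beta_{i,i,k})$. The max-min problem of BS $i$ is
\begin{equation}
\mathcal P:\qquad \Gamma^*(M,\bc)=\max_{\|\bw\|=1}\ \min_{k\le K}\ \frac{|\bh_k^H\bw|^2}{c_k}.
\end{equation}
We treat $\bc$ as deterministic. Our estimates are uniform in $\bc$, so by conditioning they also apply whenever the interference is independent of the $\bh_k$. This is the case when the other BSs use only their own users' channels.

\subsection{The Asymptotically Optimal SINR}
Let $\gamma\ge0$ be a right-continuous step function on $[0,1)$, and let $f$ be a function on $\CC$. Set $u(1,\cdot)=f$. Going backward in time, whenever $\gamma$ has a constant value $g$ on $[t,t')$, set
\begin{equation}\label{rec}
u(t,z)=-\frac1g\ln\E\exp\bigl(-g\,u(t',z+\sqrt{t'-t}\,\xi)\bigr).
\end{equation}
For $g=0$ this means $\E u(t',z+\sqrt{t'-t}\,\xi)$. Write $\Phi_\gamma[f]=u(0,0)$. Let $\cG$ be the set of nondecreasing such $\gamma$, and put
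\[
f_b(z)=(\sqrt b-|z|)_+^2,\qquad \lambda_\gamma(t)=1+\int_t^1\gamma,\qquad D(\gamma)=\int_0^1\frac{dt}{\lambda_\gamma(t)}.
\]
For positive thresholds $\bb=(b_1,\dots,b_K)$, define
\begin{equation}\label{load}
L(\bb)=\sup_{\gamma\in\cG}\frac{\sum_{k=1}^K\Phi_\gamma[f_{b_k}]}{D(\gamma)},\qquad
\Gamma(M,\bc)=\sup\{t>0:L(t\bc)\le M\}.
\end{equation}
Lemma \ref{lem:bounds} below shows that $0<\Gamma<\infty$. The next theorem says that $L(\bb)$ is the number of antennas needed to give every user $k$ the gain $b_k$.

\begin{theorem}\label{main}
For every $\eps>0$,
\[
\lim_{M\to\infty}\ \sup_{K\ge1}\ \sup_{\bc\in(0,\infty)^K}\ \PP\left(\left|\frac{\Gamma^*(M,\bc)}{\Gamma(M,\bc)}-1\right|>\eps\right)=0 .
\]
\end{theorem}

The proof occupies Sections IV and V. We write $\Phi^{t_1}_\gamma[f]$ when the recursion starts from $u(t_1,\cdot)=f$. The following properties are used throughout.
\begin{itemize}
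\item[(P1)] $\Phi_\gamma[f]$ is nondecreasing in $f$ and, by H\"older's inequality, nonincreasing in $\gamma$. For constants $x$ we have $\Phi_\gamma[f+x]=\Phi_\gamma[f]+x$, and $\Phi_\gamma[xf]=x\Phi_{x\gamma}[f]$ if $x>0$.
\item[(P2)] If $f$ is a nonincreasing function of $|z|$, so is $u(t,\cdot)$. This follows from Anderson's inequality.
\item[(P3)] The function $u$ solves $\mathcal L_\gamma u:=\partial_tu+\frac14\nabla^2u-\frac\gamma4|\nabla u|^2=0$. If $U$ is bounded and Lipschitz with locally integrable Laplacian, $\mathcal L_\gamma U\le0$, and $U\ge u$ at the final time, then $U\ge u$. Indeed, on each step $e^{-gU}$ (or $-U$ if $g=0$) is a subsolution of the backward heat equation.
\end{itemize}

\subsection{Range of Validity of the Harmonic-Mean Formula}
Put $\Gamma_0=M/\sum_kc_k$. This equals \eqref{old} when $p_i=E/M$ and the interference vanishes.

\begin{lemma}\label{lem:bounds}
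For every $\bb$,
\[
\frac1{20}\sum_k\min(b_k,\sqrt{b_k})\le\sum_kb_k-L(\bb)\le\sqrt\pi\sum_k\min(b_k,\sqrt{b_k}).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{theorem}\label{harm}
Let $\Delta=M^{-1}\sum_k\min(\Gamma_0c_k,\sqrt{\Gamma_0c_k})$. Then
\begin{equation}\label{sandwich}
1+\frac{\Delta}{20}\le\frac{\Gamma}{\Gamma_0}\le\frac1{(1-\sqrt\pi\Delta)_+}.
\end{equation}
Consequently, as $M\to\infty$, $\Gamma^*/\Gamma_0\to1$ in probability if and only if $\Delta\to0$. This holds for all $\bc$ if $K=o(M)$. For equal $c_k$ it holds only if $K=o(M)$.
\end{theorem}
\begin{IEEEproof}
For $t\ge1$, Lemma \ref{lem:bounds} gives $t(1-\sqrt\pi\Delta)\le L(t\Gamma_0\bc)/M\le t-\Delta/20$. This proves \eqref{sandwich}, and Theorem \ref{main} gives the equivalence. The Cauchy--Schwarz inequality gives $\Delta\le\sqrt{K/M}$. For equal $c_k$ we have $\Delta=\min(1,\sqrt{K/M})$.
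\end{IEEEproof}

\emph{Remark 1}: For equal $c_k$ and $K/M\to\alpha\in(0,\infty)$, the harmonic-mean formula therefore underestimates the optimum by a nonvanishing factor. For small $\alpha$ this factor is $1+\Theta(\sqrt\alpha)$.

\section{Necessary Conditions for Feasibility}
Let $\cF(M,\bb)$ be the event that some unit vector $\bw$ satisfies $|\bh_k^H\bw|^2\ge b_k$ for all $k$. Thus $\cF(M,t\bc)=\{\Gamma^*\ge t\}$. Consider a sequence of systems $(M_n,\bb^{(n)})$ with $M_n\to\infty$. We often omit the index $n$. Define
\[
\nu_n=\frac1M\sum_kb_k\delta_{b_k},\qquad T_n(s)=\nu_n([s,\infty)).
\]
Call the sequence \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] For each $\eps>0$ there is $s_0>0$ such that, for all large $n$, $T_n(s)\le(1+\eps)\ln(1/s)$ for all $s\le s_0$.
\item[(A2)] The measures $\nu_n$ converge vaguely on $(0,\infty]$ to $b\,\mu(db)+a\delta_\infty$, where $\mu$ is a measure on $(0,\infty)$ and $a\le1$. Moreover,
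\begin{equation}\label{A2}
\int\Phi_\gamma[f_b]\,\mu(db)\le\int_a^1\frac{dt}{\lambda_\gamma(t)}\quad\text{for all $\gamma\in\cG$ vanishing on $[0,a)$.}
\end{equation}
\end{itemize}
Vague convergence is tested on continuous functions on $(0,\infty]$ that vanish near $0$. Under (A1) it holds along a subsequence. Condition (A1) controls users with vanishing thresholds, and $a$ is the share of power taken by users with diverging thresholds. Note that admissibility depends only on the measures $\nu_n$.

\subsection{Soft Constraints}
For $a<1$, let $\cM_a$ consist of those $m\in\cG$ that vanish on $[0,a)$ and equal $1$ near $t=1$. Put
\[
\Lambda_m(t)=\int_t^1m,\qquad S_a(m)=\int_a^1\Bigl(\frac1{\Lambda_m(t)}-\frac1{1-t}\Bigr)dt\ge0 .
\]
The following is a complex analogue of the theorem of \cite{OpenAI}.

\begin{lemma}\label{lem:free}
Fix $a\in[0,1)$ and $\tau>0$. Let the $b_k$ lie in a fixed compact subset of $(0,\infty)$, and let $M^{-1}\sum_k\delta_{b_k}$ converge weakly to a finite measure $\mu$. Put
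\[
Z=\int\exp\Bigl(-\tau\sum_kf_{b_k}\bigl(\sqrt a\,\xi_k+\sqrt{1-a}\,\bh_k^H\by\bigr)\Bigr)\omega_M(d\by).
\]
Then
\[
\frac1M\ln Z\to\inf_{m\in\cM_a}\Bigl\{S_a(m)-\int\Phi_m[\tau f_b]\,\mu(db)\Bigr\},
\]
and each fixed deviation has probability exponentially small in $M$.
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

We also need a scalar estimate. For $\theta\in(0,1)$ put $G_\theta=9/(1-\theta)^2$. Then
\begin{equation}\label{scalar}
\E e^{-gf_b(\xi)}\le e^{-\theta b}\qquad\text{if } g=G_\theta/s,\quad s\le\min(1,b).
\end{equation}
Indeed, with $x=\sqrt{b/g}$, the left side equals
\[
\PP\bigl(|\xi|\ge\sqrt b-|\xi'|/\sqrt g\bigr)\le e^{-b}\,\E e^{2x|\xi'|}\le e^{-b+2x+x^2},
\]
by Gaussian concentration. Both $x$ and $x^2$ are at most $b/\sqrt{G_\theta}$.

\subsection{The Converse}
\begin{lemma}\label{lem:nec}
If $\limsup_n\PP(\cF(M_n,\bb^{(n)}))>0$, then some subsequence is admissible. If the thresholds are uniformly bounded and $K=O(M)$, the same conclusion holds when the beamformer is allowed to violate $o(M)$ constraints.
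\end{lemma}
\begin{IEEEproof}
Pass to a subsequence on which the probability is bounded away from zero.

\emph{Step 1: Condition (A1).} Fix $\eps$, and choose $\theta<1$ with $\theta^2(1+\eps)>1$. Suppose that $T_n(s)>(1+\eps)\ell$, where $\ell=\ln(1/s)$ and $s$ is small. Keep a set of at most $(2+\eps)M\ell/s$ users with $b_k\ge s$ and $\sum b_k>(1+\eps)M\ell$. For these users let
\[
Z=\int\exp\Bigl(-g\sum_kf_{\theta b_k}(\bh_k^H\by)\Bigr)\omega_M(d\by),\qquad g=\frac{G_\theta}{\theta s}.
\]
By \eqref{scalar}, $\E Z\le e^{-\theta^2(1+\eps)M\ell}$. Also $\PP(\|\bh_k\|^2>(M-2)\ell)\le2^Ms^{(M-2)/2}$. Hence all kept users have $\|\bh_k\|^2\le(M-2)\ell$ w.h.p., uniformly in small $s$.

On this event let $\bw$ be feasible, and put $r^2=s/\ell^3$. The cap $\{\by:1-|\bw^H\by|^2\le r^2\}$ has measure $r^{2(M-1)}$. For $\by$ uniform in the cap, the direction $\be$ of its component in $\bw^\perp$ is uniform, so $\PP_\be(|\bh_k^H\be|^2>x)\le e^{-x/\ell}$. With $\kappa=(1-\sqrt\theta)/2$ and $s$ small,
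\[
\E_\by f_{\theta b_k}(\bh_k^H\by)\le\E_\be\bigl(r|\bh_k^H\be|-\kappa\sqrt s\bigr)_+^2\le r^2\ell e^{-\kappa^2\ell^2}.
\]
The sum of these bounds, multiplied by $g$, is at most $M$ for small $s$. Jensen's inequality gives $Z\ge e^{-M(\ell+3\ln\ell+1)}$. By Markov's inequality, $\PP(\cF)\to0$ uniformly over systems that violate the bound in (A1) at some $s\le s_0(\eps)$. This proves (A1). Pass to a vaguely convergent subsequence, with limit $b\,\mu(db)+a\delta_\infty$.

\emph{Step 2: Diverging thresholds.} Choose $B_n\to\infty$ so slowly that $T_n(B_n)\to a$. There are $K_1=o(M)$ users with $b_k\ge B_n$. Let $\mathcal V$ be a subspace of dimension $K_1+1$ that contains their channels and is determined by them. Let $\Pi$ be the projection onto $\mathcal V$. Their channel matrix has squared norm at most $(1+o(1))M$, so w.h.p.\ every feasible $\bw$ has $\|\Pi\bw\|^2\ge a-o(1)$. Thus $a\le1$. By compactness there is $a'\in[a,1]$ with the following property: for every neighborhood of $a'$, the probability that some feasible $\bw$ has $\|\Pi\bw\|^2$ in that neighborhood does not tend to zero.

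\emph{Step 3: Inequality \eqref{A2}.} Fix an interval $[\delta,B]\subset(0,\infty)$ whose endpoints are not atoms of $\mu$. It contains $O(M)$ thresholds. Let $\mu'$ be the restriction of $\mu$ to it. Fix $\tau\ge1$ and a $\tau^{-1/2}$-net of the unit sphere of $\mathcal V$ with $e^{o(M)}$ points. For $\be$ in the net, define
\[
Z(\be)=\E_\by\exp\Bigl(-\tau\sum_{b_k\in[\delta,B]}f_{b_k}\bigl(\bh_k^H(\sqrt{a'}\be+\sqrt{1-a'}\by)\bigr)\Bigr),
\]
where $\by$ is uniform on the unit sphere of $\mathcal V^\perp$.

Let $\bw$ be feasible with $\|\Pi\bw\|^2$ close enough to $a'$. For some $\be$ in the net, and for a set of $\by$ of measure at least $(9\tau)^{-M}$, the vector $\bx=\sqrt{a'}\be+\sqrt{1-a'}\by$ is within $3\tau^{-1/2}$ of $\bw$. Since $f_{b_k}(\bh_k^H\bx)\le|\bh_k^H(\bx-\bw)|^2$, the matrix norm bound gives
\begin{equation}\label{Ze}
\max_\be\ln Z(\be)\ge-M(C+\ln\tau)
\end{equation}
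with nonvanishing probability. Here $C$ does not depend on $\tau$.

Condition on $\mathcal V$ and take a union bound over the net. If $a'=1$, Hoeffding's inequality gives $\tau\int\E f_b(\xi)\,d\mu'\le C+\ln\tau$ for all $\tau$. Then $\mu=0$, and \eqref{A2} holds. If $a'<1$, Lemma \ref{lem:free} gives
\begin{equation}\label{soft}
\int\Phi_m[\tau f_b]\,d\mu'\le S_{a'}(m)+C+\ln\tau\qquad(m\in\cM_{a'}).
\end{equation}
Let $\gamma\in\cG$ vanish on $[0,a')$. For small $\eta$ take $\tau=\eta^{-2}$, with $m=\eta\gamma$ on $[0,1-\eta)$ and $m=1$ afterwards. Since $\sqrt{f_b}$ is $1$-Lipschitz,
\[
\E e^{-\tau f_b(z+\sqrt\eta\xi)}\le\PP\bigl(\sqrt\eta|\xi|+\eta|\xi'|\ge\sqrt{f_b(z)}\bigr)\le2e^{-f_b(z)/(\sqrt\eta+\eta)^2}.
\]
By (P1) and the definition of $S_{a'}$,
\[
\eta\Phi_m[\tau f_b]\ge\Phi_\gamma^{1-\eta}\Bigl[\frac{f_b}{(1+\sqrt\eta)^2}\Bigr]-\eta\ln2,\qquad
\eta S_{a'}(m)\le\int_{a'}^{1-\eta}\frac{dt}{1+\int_t^{1-\eta}\gamma}.
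\]
Multiply \eqref{soft} by $\eta$ and let $\eta\to0$. Then let $[\delta,B]$ increase to $(0,\infty)$. We obtain $\int\Phi_\gamma[f_b]\,d\mu\le\int_{a'}^1dt/\lambda_\gamma$. For a general $\gamma\in\cG$, replacing it by zero on $[0,a')$ does not decrease the left side and preserves the right side. Since $a'\ge a$, this proves \eqref{A2}.

For the last assertion of the lemma, (A1) is automatic and $a=K_1=0$. The violated constraints change \eqref{Ze} by only $o(M)$, because $f_b\le b$.
\end{IEEEproof}

\section{Achievability}
\subsection{Hard Constraints}
For $m\in\cM_0$, let $J_b(m)$ be the value of $\Phi_m$ at the function that equals $+\infty$ on $\{|z|^2<b\}$ and $0$ elsewhere. By (P1), $\Phi_m[\tau f_b]\le J_b(m)$ for every $\tau$.

\begin{lemma}\label{lem:hard}
Let $\theta\in(0,1)$.
\begin{itemize}
\item[(a)] $\Phi_\gamma[f_b]\ge(\sqrt b-1)_+^2/\lambda_\gamma(0)$ for all $\gamma\in\cG$ and $b>0$.
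\item[(b)] There is $\vartheta\in[\theta,1)$ such that $J_{\theta b}(m)\le\vartheta J_b(m)$ for all $b>0$ and $m\in\cM_0$.
\item[(c)] Let $(\mu,a)$ be the limit of an admissible sequence, with $a<1$, and put $a'=1-\theta(1-a)$. For all sufficiently small $\delta$ and all $m\in\cM_{a'}$,
\[
\int_{[\delta,\infty)}J_{\theta^3b}(m)\,\mu(db)\le S_{a'}(m)+\ln\frac{2\ln^2(1/\delta)}{\delta}.
\]
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

The next lemma bounds the fraction of beamformers excluded by one new user. Imposing constraints one at a time is a method used for perceptrons by Talagrand \cite{Tal}.

\begin{lemma}\label{lem:one}
Let $\rho\le\omega_M/V$ be a probability measure, and let $a\in[0,1)$. For $\bh\sim\mathcal{CN}({\bf0},{\bf I}_M)$ independent of $\xi$, put $X=\rho\{\by:|\sqrt a\,\xi+\sqrt{1-a}\,\bh^H\by|^2<b\}$. Then $\E X\le b$. For $0<d<1$ and integers $1\le j\le M$,
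\[
\E X^j\le\Bigl(1-e^{-b/((1-a)d)}+2^Md^{M-j}/V\Bigr)^j .
\]
\end{lemma}
\begin{IEEEproof}
We have $\E X=1-e^{-b}$. Further, $\E X^j$ is the probability that $j$ independent samples $\by_1,\dots,\by_j$ from $\rho$ are all excluded. Condition on $\xi$, on $\by_1,\dots,\by_l$, and on $\bh^H\by_1,\dots,\bh^H\by_l$, where $l<j$. Under $\omega_M$, the squared distance to an $l$-dimensional subspace has law $\mathrm{Beta}(M-l,l)$, and equals $1$ if $l=0$. It is at most $d$ with probability at most $2^Md^{M-l}$. So, except with probability $2^Md^{M-j}/V$, the sample $\by_{l+1}$ is such that $\bh^H\by_{l+1}$ has conditional variance at least $d$. By Anderson's inequality it is then excluded with probability at most $1-e^{-b/((1-a)d)}$. Multiply these conditional bounds.
\end{IEEEproof}

\subsection{Existence of a Feasible Beamformer}
\begin{lemma}\label{lem:suff}
For an admissible sequence and any $\theta\in(0,1)$, $\PP(\cF(M_n,\theta\bb^{(n)}))\to1$.
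\end{lemma}
\begin{IEEEproof}
It suffices to prove this for $\theta^4\bb$, and we may pass to subsequences. If $a=1$, then \eqref{A2} forces $\mu=0$, and $\theta\bb$ is admissible with $a=\theta$. So we may assume $a<1$. Take $a'$ and $\vartheta$ from Lemma \ref{lem:hard}, and choose $\eps>0$ with
\begin{equation}\label{epsch}
\frac{\vartheta(1+\eps)}{(1-\eps)^2}\le1-5\eps .
\end{equation}

\emph{Step 1: Large thresholds.} Let $K_1\le MT_n(B)/B$ be the number of users with $b_k\ge B$. The minimum-norm solution of their equations $\bh_k^H\bv=\sqrt{\theta b_k}$ has squared norm $\theta MT_n(B)/G$, where $G\sim\mathrm{Gamma}(M-K_1+1,1)$ is the usual zero-forcing gain. Since $\theta a<a'$, we can fix $B$ so large that this squared norm is below $a'$ w.h.p., and that $M':=M-K_1-1\ge(1-\eps)M$.

Let $\mathcal V$ be a subspace of dimension $K_1+1$ containing these channels and determined by them. Scale $\bv$ up to squared norm $a'$. If $K_1=0$, take any $\bv\in\mathcal V$ of that norm. Every beamformer
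\[
\bw=\bv+\sqrt{1-a'}\,\by,\qquad\by\in\mathcal V^\perp,\quad\|\by\|=1,
\]
serves these users. Given their channels, the other users follow the model of Lemmas \ref{lem:free} and \ref{lem:one} with parameters $M'$ and $a'$.

\emph{Step 2: Choice of a cutoff.} Fix a small $\delta_0$, and put $\widetilde T_n=\vartheta T_n/(1-\eps)^2$. Let $\delta_n$ maximize the upper semicontinuous function $\widetilde T_n(s)-(1-4\eps)\ln(1/s)$ on $(0,\delta_0]$. By (A1) and \eqref{epsch}, this function is at most $-\eps\ln(1/s)$. At $\delta_0$ it is at least $-\ln(1/\delta_0)$. Hence $\delta_n$ exists and $\delta_n\ge\delta_0^{1/\eps}$, so we may assume $\delta_n\to\delta>0$. By construction,
\begin{equation}\label{cut}
\widetilde T_n(s)-\widetilde T_n(\delta_n)\le(1-4\eps)\ln(\delta_n/s)\qquad(s\le\delta_n).
\end{equation}

\emph{Step 3: Moderate thresholds.} Consider the $O(M)$ users with $\delta_n\le b_k<B$. We may assume that their counting measure divided by $M'$ converges. The limit is at most $(1-\eps)^{-1}\mu|_{[\delta,\infty)}$. Let $Z_0$ be their soft partition function, with thresholds $\theta^4b_k$ and parameter $\tau$. Lemma \ref{lem:free}, Lemma \ref{lem:hard}(b),(c) and $S_{a'}\ge0$ give
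\[
\lim\frac{\ln Z_0}{M'}\ge-\frac{\vartheta}{1-\eps}\ln\frac{2\ln^2(1/\delta)}\delta .
\]
Put $v=(1-5\eps)\ln(1/\delta)-1$. If $\delta_0$ is small, then for every fixed $\tau$ we have $Z_0\ge e^{-(v-1)M'}$ w.h.p.

Replace the soft factors by the indicators of the constraints, one at a time, obtaining $Z_0\ge Z_1\ge\cdots$. At step $k$, omit the factor of user $k$. Let $Z^{(k)}\ge Z_{k-1}$ be the integral of the remaining factors, and let $\rho_k$ be the probability measure they define. Both are independent of user $k$. Then $Z_{k-1}/Z_k=1+Y'_k/Y_k$. Here $Y_k$ is the $\rho_k$-measure of the set where constraint $k$ holds, and $Y'_k$ is the $\rho_k$-integral of the soft factor over its complement. The density of $|\xi|$ is at most $1$, so $\E[Y_k'\mid\rho_k]\le\tau^{-1/2}$.

On the event $E_k=\{Z^{(k)}\ge e^{-vM'}\}$, apply Lemma \ref{lem:one} with a fixed $d$ such that $2e^v\sqrt d<1$. It gives $\E(1-Y_k)^j\le e^{-\kappa j}$ for $j\le j_0=\lfloor M'/2\rfloor$, where $\kappa>0$ does not depend on $\tau$. Therefore $\PP(Y_k<1/j\mid E_k)\le4e^{-\kappa j}$ for $2\le j\le j_0$. It follows that w.h.p.\ $Y_k\ge1/j_0$ whenever $E_k$ holds, and that $\E[Y_k^{-1};E_k,Y_k\ge1/j_0]\le C$. By $\ln(1+x)\le\sqrt x$ and the Cauchy--Schwarz inequality,
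\[
\E\bigl[\ln(1+Y'_k/Y_k);\,E_k,\ Y_k\ge1/j_0\bigr]\le C\tau^{-1/4}.
\]
These restricted losses sum to at most $M'$, except with probability $O(\tau^{-1/4})$. Outside the exceptional events, induction gives $E_k$ and $Z_k\ge e^{-vM'}$ for all $k$. The last $Z_k$ is the measure $V_0$ of the set of $\by$ that serve all moderate users, and it does not depend on $\tau$. Letting $\tau\to\infty$ after $n\to\infty$, we get
\begin{equation}\label{V0}
V_0\ge\delta_n^{(1-5\eps)M'}\qquad\text{w.h.p.}
\end{equation}

\emph{Step 4: Small thresholds.} List the remaining $b_k$ as $s_1\ge s_2\ge\cdots$, and impose the thresholds $\theta^4s_k$ in this order. Let $V_k$ be the surviving measure. Put $X_k=1-V_k/V_{k-1}$, with $X_k=0$ if $V_{k-1}=0$.

Suppose that $V_{k-1}\ge s_k^{(1-3\eps)M'}$. Use Lemma \ref{lem:one} with $d=s_k^{1-\eps}$ and $j=\lfloor\eps M'\rfloor$. Its last term is at most $(2s_k^\eps)^{M'}$. So for small $\delta_0$, conditionally on the past,
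\[
\PP(X_k>\eps)\le\Bigl(\frac{3s_k^\eps}{\eps(1-a')}\Bigr)^j\le s_k^{\eps j/2}.
\]
By (A1), $\sum_ks_k^2\le M\int_0^1T_n=O(M)$. The sum of these probabilities is therefore $O(M\delta_0^{\eps j/2-2})=o(1)$. Thus w.h.p.\ $X_k\le\eps$ whenever $V_{k-1}\ge s_k^{(1-3\eps)M'}$.

Next, the conditional mean of $(1-\min(X_k,\eps))^{-1}$ is at most $\exp(\vartheta s_k/(1-\eps))$. By the maximal inequality for nonnegative supermartingales, with probability at least $1-e^{-M'}$ we have, for all $k$,
\[
-\sum_{l\le k}\ln\bigl(1-\min(X_l,\eps)\bigr)\le M'+\frac{\vartheta}{1-\eps}\sum_{l\le k}s_l\le M'\bigl(1+\widetilde T_n(s_k)-\widetilde T_n(\delta_n)\bigr).
\]
On these events, \eqref{cut}, \eqref{V0} and induction on $k$ give $X_k\le\eps$ and
\[
-\frac{\ln V_k}{M'}\le(1-5\eps)\ln\frac1{\delta_n}+1+(1-4\eps)\ln\frac{\delta_n}{s_k}\le(1-3\eps)\ln\frac1{s_k},
\]
provided $\delta_0\le e^{-1/\eps}$. The final measure is positive, so a feasible beamformer exists.
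\end{IEEEproof}

\subsection{Proof of Theorem \ref{main}}
Since $L(t\bc)$ is nondecreasing in $t$, it suffices to prove two statements for every $\theta\in(0,1)$ and every sequence with $M_n\to\infty$.

\emph{(i) If $L(\bb^{(n)})\le M_n$ for all $n$, then $\PP(\cF(M_n,\theta\bb^{(n)}))\to1$.}
For constant $\gamma=g$ we have $D=g^{-1}\ln(1+g)$. Hence \eqref{scalar} gives $\theta'T_n(s)\le\ln(1+G_{\theta'}/s)$ for all $\theta'<1$ and $s\le1$. This implies (A1).

Take any vaguely convergent subsequence. By Lemma \ref{lem:hard}(a), the function $\Phi_\gamma[f_b]/b$, given the value $1/\lambda_\gamma(0)$ at $b=\infty$, is lower semicontinuous on $(0,\infty]$. It is also nonnegative. Therefore
\[
\int\Phi_\gamma[f_b]\,d\mu+\frac a{\lambda_\gamma(0)}\le D(\gamma).
\]
Taking $\gamma=0$ gives $a\le1$. If $\gamma$ vanishes on $[0,a)$, the inequality is exactly \eqref{A2}. So every subsequence has an admissible further subsequence, and Lemma \ref{lem:suff} proves (i).

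\emph{(ii) If $L(\bb^{(n)})>M_n$ for all $n$, then $\PP(\cF(M_n,\bb^{(n)}/\theta))\to0$.}
Otherwise, by Lemma \ref{lem:nec}, we may assume that $(M_n,\bb^{(n)}/\theta)$ is admissible. Fix $n$, and consider the system with $RM_n$ antennas in which each entry of $\bb^{(n)}$ is repeated $R$ times. Its measure $\nu$ does not depend on $R$, has $a=0$, and violates \eqref{A2} because $L(\bb^{(n)})>M_n$. By Lemma \ref{lem:nec} applied as $R\to\infty$, there is $R_n$ for which this system is feasible with probability at most $1/2$.

Now let $n$ vary. Repetition preserves the measures $\nu_n$, so these enlarged systems, with thresholds divided by $\theta$, form an admissible sequence. By Lemma \ref{lem:suff}, the enlarged systems themselves are feasible w.h.p. This contradiction proves (ii). \hfill$\blacksquare$

\section{Noncooperative Networks with Local CSI}
Suppose first that $K/M\to\alpha\in(0,\infty)$, that the $c_k$ lie in a fixed compact subset of $(0,\infty)$, and that their empirical law tends to $\varpi$. Lemmas \ref{lem:nec} and \ref{lem:suff} give, in probability,
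\begin{equation}\label{prop}
\Gamma^*\to\Gamma_\infty(\alpha,\varpi):=\sup\Bigl\{t>0:\ \alpha\int\Phi_\gamma[f_{tc}]\,\varpi(dc)\le D(\gamma)\ \text{ for all }\gamma\in\cG\Bigr\}.
\end{equation}

Problem $\mathcal P$ uses the interference levels, which a BS may not know. Call a beamforming rule \emph{local} if $\bw_i$ depends only on $\{\bh_{i,i,k}\}_k$ and on deterministic parameters.

\begin{theorem}
Fix $N\ge2$, and let $M\to\infty$.
\begin{itemize}
\item[(a)] Suppose that $\ln(2K)\max_{j\ne i,\,k}p_j\beta_{j,i,k}/\sigma^2\to0$. Let $\Gamma_i$ be the value \eqref{load} for $c_k=\sigma^2/(p_i\beta_{i,i,k})$. Then w.h.p.\ local rules attain minimum SINR $(1-o(1))\Gamma_i$ in every cell $i$, and no joint choice of beamformers exceeds $(1+o(1))\Gamma_i$.
\item[(b)] Suppose that $K/M\to\alpha\in(0,\infty)$ and that all $p_j\beta_{j,i,k}/\sigma^2$ lie in a fixed compact subset of $(0,\infty)$. Fix $i$, put $\iota_k=\max_{j\ne i}p_j\beta_{j,i,k}$, and let the empirical law of $\tilde c_k=\iota_k/(p_i\beta_{i,i,k})$ tend to $\varpi$. If all BSs use local rules, the largest minimum SINR attainable w.h.p.\ in cell $i$ is $(\Gamma_\infty(\alpha,\varpi)+o(1))/\ln K$.
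\end{itemize}
\end{theorem}
\begin{IEEEproof}
Under local rules, the variables $|\bh_{j,i,k}^H\bw_j|^2$ with $j\neq i$ are independent unit exponentials, given all direct channels. In (a), this gives $\max_{i,k}I_{i,k}=o(\sigma^2)$ w.h.p. Let each BS solve its interference-free problem, and apply Theorem \ref{main}. The same problem bounds every joint design from above.

In (b), w.h.p.\ $I_{i,k}\le(1+\eps)\iota_k\ln K$ for all $k$. Solving $\mathcal P$ with $\tilde\bc$ attains the stated value, by \eqref{prop}. Conversely, let $t>\Gamma_\infty$ and $\eps\in(0,1)$. By the last assertion of Lemma \ref{lem:nec}, w.h.p.\ every beamformer leaves at least $K^{1-\eps/2}$ users with $|\bh_k^H\bw_i|^2<t\tilde c_k$. Each of them independently has $I_{i,k}\ge(1-\eps)\iota_k\ln K$ with probability at least $K^{\eps-1}$. So w.h.p.\ one of them has SINR below $t/((1-\eps)\ln K)$.
\end{IEEEproof}

\emph{Remark 2}: With the scaling $p_j=E_j/M$ of \cite{Xiang}, fixed $\sigma^2$ and bounded attenuations, part (a) covers every $K=e^{o(M)}$.

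\section{Conclusions}
We determined the optimal multicast SINR of a large array for any number of users and any attenuations. We also found exactly when it reduces to the harmonic-mean formula, and applied it to networks with local CSI. The achievability proof shows that a suitable beamformer exists, but gives no efficient algorithm for finding it. Estimated channels, and coordination between cells under strong interference, are not covered.

\appendices
\section{Proof of Lemma \ref{lem:bounds}}
For $\gamma=0$ we have $D=1$ and
\[
\Phi_0[f_b]=\E f_b(\xi)\ge(\sqrt b-\sqrt\pi/2)_+^2\ge b-\sqrt\pi\min(b,\sqrt b).
\]
This proves the right inequality.

For the left one, fix $\gamma\in\cG$ and write $\lambda=\lambda_\gamma$. Let $\chi$ be a smooth, compactly supported, radially nonincreasing majorant of the indicator of $\{|z|^2\le b\}$. Put
\[
U(t,z)=\frac{f_b(z)}{\lambda(t)}+\frac12\int_t^1\E\chi(z+W_{s-t})\,\frac{ds}{\lambda(s)}.
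\]
We have $|\nabla f_b|^2=4f_b$ and $\nabla^2f_b\le2\chi$. Both terms of $U$ are radially nonincreasing, so $|\nabla U|^2\ge4f_b/\lambda^2$. Hence $\mathcal L_\gamma U\le0$, and $u\le U$ by (P3). By (P1), $\Phi_\gamma[f_b]\le\E u(\frac12,W_{1/2})$. Letting $\chi$ decrease to the indicator gives
\[
\Phi_\gamma[f_b]\le\frac{\E f_b(W_{1/2})}{\lambda(1/2)}+\frac12\int_{1/2}^1\frac{1-e^{-b/s}}{\lambda(s)}\,ds .
\]
The function $1/\lambda$ is convex and nondecreasing. In particular $1/\lambda(1/2)\le D(\gamma)$.

If $b\ge3/4$, then $\E f_b(W_{1/2})\le b-\sqrt{\pi b/2}+\frac12$. So $\Phi_\gamma[f_b]/D\le b-\sqrt{\pi b/2}+1\le b-\sqrt b/20$.

If $b<3/4$, then $\E f_b(W_{1/2})\le\int_0^{\sqrt b}4r(\sqrt b-r)^2dr=b^2/3$. Chebyshev's integral inequality gives $\int_{1/2}^1ds/(s\lambda)\le(2\ln2)D$. So $\Phi_\gamma[f_b]/D\le b^2/3+b\ln2\le b-b/20$. Summing over the users completes the proof.

\section{Proof of Lemma \ref{lem:free}}
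The upper bound adapts Mourrat's contact-point argument \cite{Mourrat}. As in \cite{OpenAI}, it uses a Poisson number of constraints and an order property of $\Phi$. The lower bound telescopes over the dimension, as in \cite{ASS}. We evaluate the dimension increment by treating a hyperplane section as one more user. The symbols $\alpha,p,s,u$ have local meanings in this appendix.

\subsection{Reduction and Known Results}
Each user changes $\ln Z$ by a bounded amount, so McDiarmid's inequality gives the concentration. It remains to find $\lim M^{-1}\E\ln Z$. The case $\mu=0$ is trivial. Otherwise let $\alpha$ be the mass of $\mu$, and let $\phi$ be the random function
\[
\phi(z)=\tau f_b(\sqrt a\,\xi+\sqrt{1-a}\,z),\qquad b\sim\mu/\alpha .
\]
It is nonnegative, uniformly bounded and uniformly Lipschitz. Replacing the users by a Poisson$(\alpha M)$ number of independent copies $\phi_k$ changes $\E\ln Z$ by $o(M)$, by coupling the thresholds. Put $C(m)=\E\Phi_m[\phi]$ and $S=S_0$. After the time change $t\mapsto a+(1-a)t$, the claimed limit is
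\[
P=\inf_{m\in\cM_0}\{S(m)-\alpha C(m)\}.
\]

A step function $m\in\cG$ with $m\le1$ is the distribution function of a law on points $0\le q_0<\dots<q_d\le1$. Let $s_l$ be its value on $[q_{l-1},q_l)$, with $s_0=0$ and $s_{d+1}=1$. Let $(v_\zeta)_{\zeta\in\mathbb N^d}$ be the Ruelle probability cascade with parameters $s_1,\dots,s_d$. Write $\zeta\wedge\zeta'$ for the depth of the last common ancestor. We use the following known results \cite[Chapters 2 and 4]{Pan}, \cite{PanU}; see also \cite[Section 2]{OpenAI}.
\begin{itemize}
\item[(F1)] Let $X_d(\zeta)$ be a function of i.i.d.\ marks on the nonroot vertices of the path to $\zeta$. Define $X_{l-1}=s_l^{-1}\ln\E_le^{s_lX_l}$, where $\E_l$ averages the mark at depth $l$, and assume these are finite. Then $\ln\sum_\zeta v_\zeta e^{X_d(\zeta)}$ has mean $X_0$, and its variance is bounded in terms of the $s_l$ alone. Two leaves sampled with weights proportional to $v_\zeta e^{X_d(\zeta)}$ satisfy $\PP(\zeta\wedge\zeta'\ge l)=1-s_l$.
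\item[(F2)] Let $(Q_{ll'})$ be an infinite, weakly exchangeable, real positive semidefinite array with unit diagonal. Suppose it satisfies the Ghirlanda--Guerra identities: for every $n$, given $(Q_{ll'})_{l,l'\le n}$, the law of $Q_{1,n+1}$ is $n^{-1}(\mathrm{Law}(Q_{12})+\sum_{l=2}^n\delta_{Q_{1l}})$. Then $Q_{12}\ge0$ almost surely. The law of the array is determined by, and weakly continuous in, that of $Q_{12}$. If $Q_{12}$ has the step distribution function $m$, the off-diagonal entries are distributed as $q_{\zeta^l\wedge\zeta^{l'}}$, with the $\zeta^l$ sampled from the cascade.
\end{itemize}

We next record how $\Phi_m[\phi]$ depends on $m$. For smooth $\phi$, let $U$ be the solution of \eqref{rec} for $(m,\phi)$, and let $dX_t=dW_t-\frac m2\nabla U(t,X_t)\,dt$ with $X_0=0$. Differentiating $\mathcal L_mU=0$ in $z$ shows that $\nabla U(t,X_t)$ is a martingale. Differentiating it in $m$ shows that the derivative of $\Phi_m[\phi]$ in a direction $\dot m$ is
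\[
-\frac14\int_0^1\dot m(t)\,\E|\nabla U(t,X_t)|^2\,dt .
\]
The expectation is nondecreasing in $t$ and at most $\mathrm{Lip}(\phi)^2$. Thus $\Phi_m[\phi]$ is Lipschitz in $m\in L^1$, and extends to all distribution functions on $[0,1]$. Integration by parts gives
\begin{equation}\label{order}
\Lambda_m\le\Lambda_{m'}\ \text{ on }[0,1]\quad\Longrightarrow\quad\Phi_m[\phi]\ge\Phi_{m'}[\phi].
\end{equation}
For general $m,m'$, approximate $m$ from below and $m'$ from above. By mollification, both conclusions hold for all bounded Lipschitz $\phi$.

Finally, define $m_\eps(t)=m(t/(1-\eps))$ for $t<1-\eps$, and $m_\eps(t)=1$ otherwise. Then $\|m_\eps-m\|_1\le\eps$.

\subsection{The Limiting Overlaps Are Real}
Enumerate as $\kappa_1,\kappa_2,\dots$ the positive semidefinite kernels $(\re R^r)^{r'}$, where $R=\bx^H\bx'$ and $r,r'\ge1$. Let $Y_j$ be independent centered Gaussian processes on the sphere with covariances $M^{4/5}4^{-j}\kappa_j$. Fix a cascade. For $p\in[0,\infty)^{d+1}$ put $\bg_\zeta=\sum_{l=0}^d\sqrt{p_l}\,\mathbf z_{\zeta|l}$, where the $\mathbf z$ are independent $\mathcal{CN}({\bf0},{\bf I}_M)$ vectors at the vertices. With a Poisson$(t)$ number of users and $u_j\in[1,2]$, define
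\begin{align*}
H(\bx,\zeta)&=-\sum_k\phi_k(\bh_k^H\bx)+2\sqrt M\re\bg_\zeta^H\bx-M\sum_lp_l+\sum_{j\le M}u_jY_j(\bx),\\
\mathcal Z&=\sum_\zeta v_\zeta\int e^{H}d\omega_M,\qquad\Psi_M(t,p,u)=\E\ln\mathcal Z .
\end{align*}
Let $\langle\cdot\rangle$ denote the average over independent samples $(\bx^l,\zeta^l)$ from this Gibbs measure, and put $R_{ll'}=(\bx^l)^H\bx^{l'}$. The terms $u_jY_j$ together raise $\Psi_M$ by between $0$ and $M^{4/5}$.

For bounded $t/M$, $p$ and $u$, we have $\mathrm{Var}(\ln\mathcal Z)=O(M)$. Indeed, given the users, the $Y_j$ and the root vector, the variance is $O(1)$ by (F1). The conditional mean has variance $O(M)$ by the Poisson and Gaussian Poincar\'e inequalities.

Put $\eta=M^{-1/4}$. Let $\mathcal Z_j^\pm$ and $\Psi_j^\pm$ be the values obtained by changing $u_j$ to $u_j\pm\eta$. Call $(t,p,u)$ \emph{good} if
\[
\Psi_j^++\Psi_j^--2\Psi_M\le2\sqrt M\qquad\text{for all }j\le M .
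\]
Put $y_j=(\Psi_j^+-\Psi_j^-)/(2\eta)$. Jensen's inequality gives
\[
\eta\langle|Y_j-y_j|\rangle\le\ln2+\max_\pm\bigl(\ln\mathcal Z_j^\pm-\ln\mathcal Z\mp\eta y_j\bigr).
\]
At a good point the right side has expectation $O(\sqrt M)$. So $\E\langle|Y_j-y_j|\rangle=O(M^{3/4})=o(M^{4/5})$. For a bounded function $F$ of the overlaps of $n$ samples, Gaussian integration by parts in $\E\langle FY_j(\bx^1)\rangle$ and $\E\langle Y_j\rangle$ now gives
\[
n\E\langle F\kappa_j(R_{1,n+1})\rangle-\E\langle F\rangle\,\E\langle\kappa_j(R_{12})\rangle-\sum_{l=2}^n\E\langle F\kappa_j(R_{1l})\rangle\to0 .
\]

Consider any limit in law of $(R_{ll'})$ along good points with $t/M$ and $p$ bounded. For each $r$, the array $(\re R_{ll'}^r)$ satisfies the hypotheses of (F2). Thus $\re R_{12}^r\ge0$ for every $r$, which forces $R_{12}\in[0,1]$. So the overlap array is real, and (F2) describes it. Let $m$ be the distribution function of $R_{12}$. For bounded Lipschitz $\psi_1,\dots,\psi_n$ and fresh channels $\bh'_k$,
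\begin{equation}\label{fresh}
\E\ln\Bigl\langle\exp\Bigl(-\sum_{k\le n}\psi_k(\bh_k'^H\bx)\Bigr)\Bigr\rangle\to-\sum_{k\le n}\Phi_m[\psi_k].
\end{equation}
To see this, approximate the logarithm uniformly by polynomials. The left side is then seen to be a continuous functional of the law of the overlap array. For step $m$, (F1) evaluates it, and the recursion factorizes over $k$. Continuity in $m$ gives the general case.

\subsection{Upper Bound}
Fix $m^0\in\cM_0$, with parameters $q_l,s_l$, and use its cascade. By continuity we may assume $q_d>0$. Put
\[
\Lambda_l=\Lambda_{m^0}(q_l),\qquad\bar q_l=\sum_{j\ge l}(s_{j+1}-s_j)q_j=1-s_lq_l-\Lambda_l>0 .
\]
Then $\Lambda_{l-1}-\Lambda_l=s_l(q_l-q_{l-1})$ and $\Lambda_d=1-q_d$. Also
\[
S(m^0)=\frac{q_0}{\Lambda_0}+\sum_{l=1}^d\frac1{s_l}\ln\frac{\Lambda_{l-1}}{\Lambda_l}+\ln\Lambda_d .
\]

We first bound $\Psi_M$ at $t=0$. For every $\rho>0$, the inequality $(M\rho)^j/j!\le e^{M\rho}$ gives
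\[
\int e^{2\sqrt M\re\bg^H\bx}d\omega_M=\sum_{n\ge0}\frac{(M\|\bg\|^2)^n(M-1)!}{n!\,(M-1+n)!}\le e\sqrt M\rho\,e^{M(\rho-1-\ln\rho)+\|\bg\|^2/\rho}.
\]
Take $\rho=\rho_d$, where $\rho_0=1/\Lambda_0$ and $\rho_l=\rho_{l-1}+s_lp_l$. The recursion in (F1) then consists of Gaussian integrals, and it gives
\[
\frac{\Psi_M(0,p,u)}M\le A+\frac{\ln\rho_d}M+o(1),\qquad
A=\rho_d-1-\ln\rho_d+\sum_{l=1}^d\frac1{s_l}\ln\frac{\rho_l}{\rho_{l-1}}+\frac{p_0}{\rho_0}-\sum_{l=0}^dp_l,
\]
uniformly in $p$ and $u$. Put $e_l=\rho_l\Lambda_l-1-\ln(\rho_l\Lambda_l)\ge0$, so that $e_0=0$. For $l\ge1$,
\[
p_l(1-\bar q_l)=\rho_lq_l-\rho_{l-1}q_{l-1}+\frac{\rho_l\Lambda_l-\rho_{l-1}\Lambda_{l-1}}{s_l}.
\]
Summing over $l$ yields
\begin{equation}\label{dual}
A+\sum_{l=0}^dp_l\bar q_l-S(m^0)=e_d-\sum_{l=1}^d\frac{e_l-e_{l-1}}{s_l}=-\sum_{l=1}^de_l\Bigl(\frac1{s_l}-\frac1{s_{l+1}}\Bigr)\le0 .
\end{equation}

Fix $\eps\in(0,1)$. Over $0\le t\le\alpha M$, $p\ge0$ and $u\in[1,2]^M$, maximize
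\[
\Theta=\frac{\Psi_M(t,p,u)}M+(1-\eps)\sum_lp_l\bar q_l+\frac tM\bigl(C(m^0_\eps)-\eps\bigr)-\sum_{j\le M}\Bigl(u_j-\frac32\Bigr)^2 .
\]
Since $\phi\ge0$, $\Psi_M$ is nonincreasing in $t$. By \eqref{dual}, $\Theta\le O(1)+M^{-1}\ln\rho_d-\eps\sum_lp_l\bar q_l$. Also $\Theta\geq0$ at $t=0$, $p=0$, $u_j=3/2$. Hence a maximizer exists, and its $p$ is bounded uniformly in $M$. It satisfies $\sum_j(u_j-3/2)^2\le M^{-1/5}$. Comparing it with the points $u_j\pm\eta$ shows that it is good.

Suppose that the maximizer has $t>0$ along a subsequence. Extract a limiting overlap distribution $m$. The right derivative of $\Theta$ in $p_l$ is nonpositive. By Gaussian integration by parts, this means
\[
\E\bigl\langle\re R_{12}\,\mathbf 1\{\zeta^1\wedge\zeta^2\ge l\}\bigr\rangle\ge(1-\eps)\bar q_l .
\]
By (F1), the limiting overlap therefore satisfies
\[
\E(R_{12}-x)_+\ge\max_l\bigl((1-\eps)\bar q_l-x(1-s_l)\bigr)_+\qquad(0\le x\le1).
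\]
The left side is $1-x-\Lambda_m(x)$, and the right side is $1-x-\Lambda_{m^0_\eps}(x)$. So \eqref{order} gives $C(m)\ge C(m^0_\eps)$. On the other hand, $\partial_t\Psi_M=\E\ln\langle e^{-\phi(\bh'^H\bx)}\rangle\to-C(m)$ by \eqref{fresh}. The left derivative of $\Theta$ in $t$ is nonnegative, so $C(m)\le C(m_\eps^0)-\eps$. This is a contradiction.

Thus $t=0$ at the maximizer for large $M$, and \eqref{dual} gives $\max\Theta\le S(m^0)+o(1)$. Evaluate $\Theta$ at $t=\alpha M$, $p=0$, $u_j=3/2$. Let $M\to\infty$, then $\eps\to0$, and optimize over $m^0$. This proves $\limsup M^{-1}\E\ln Z\le P$.

\subsection{Lower Bound}
Set $p=0$ and $t=\alpha(M-1)$, and omit $p$ from the notation. Let $\bh=\sqrt{1-\eps}\,\bh'+\sqrt\eps\,\bh''$ with fresh channels $\bh',\bh''$ and $0<\eps\le1$. Let $\mathcal Z_\bh$ be the average of $e^H$ over the unit sphere of $\bh^\perp$. The restriction of $H$ to this sphere has the law of the model in dimension $M-1$, plus an independent centered Gaussian process of variance $o(1)$. Hence $\E\ln\mathcal Z_\bh=\Psi_{M-1}(t,u)+o(1)$, uniformly in $u$.

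As $r\to0$,
\[
r^{-2}\int e^H\mathbf 1\{|\bh^H\bx|\le r\}\,d\omega_M\to\frac{M-1}{\|\bh\|^2}\mathcal Z_\bh,\qquad
r^{-2}\,\PP_{\bh''}(|\bh^H\bx|\le r)\to e^{-\psi_\eps(\bh'^H\bx)},
\]
where $\psi_\eps(z)=\ln\eps+(1-\eps)|z|^2/\eps$. The second convergence is bounded. Fatou's lemma gives
\[
\E_{\bh''}\Bigl[\frac{M-1}{\|\bh\|^2}\mathcal Z_\bh\Bigr]\le\mathcal Z\,\bigl\langle e^{-\psi_\eps(\bh'^H\bx)}\bigr\rangle .
\]
Since $\E\ln(\|\bh\|^2/(M-1))\to0$, Jensen's inequality yields
\begin{equation}\label{slice}
\Psi_M(t,u)-\Psi_{M-1}(t,u)\ge-\E\ln\bigl\langle e^{-\psi_\eps(\bh'^H\bx)}\bigr\rangle-o(1).
\end{equation}

Take any sequence of good points $(t,0,u)$, and extract a limiting overlap distribution $m$. Let $m'\ge m$ be a step distribution function. Apply \eqref{fresh} and \eqref{order} to $\min(\psi_\eps,B)$, and let $B\to\infty$ by monotone convergence. This shows that the lower limit of the left side of \eqref{slice} is at least $\Phi_{m'}[\psi_\eps]$.

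We have $\Phi_{m'}[\psi_\eps]=S(m'_\eps)$. Indeed, with $\Lambda=\Lambda_{m'_\eps}$, the function
\[
U(x,z)=\frac{|z|^2}{\Lambda(x)}+\int_x^{1-\eps}\frac{dx'}{\Lambda(x')}+\ln\eps
\]
solves $\mathcal L_{m'_\eps}U=0$ for times $x\le1-\eps$. It satisfies $U(1-\eps,\sqrt{1-\eps}\,z)=\psi_\eps(z)$ and $U(0,0)=S(m'_\eps)$.

Adding a Poisson$(\alpha)$ number of users and using \eqref{fresh} gives $\Psi_M(\alpha M,u)-\Psi_M(t,u)\to-\alpha C(m)$. Altogether,
\[
\liminf\bigl[\Psi_M(\alpha M,u)-\Psi_{M-1}(\alpha(M-1),u)\bigr]\ge S(m'_\eps)-\alpha C(m)\ge P+\alpha\bigl(C(m'_\eps)-C(m)\bigr).
\]
Let $\eps\to0$ and $m'\to m$ in $L^1$. We conclude that the increment is at least $P-o(1)$, uniformly over good points. For arbitrary $u$ it is at least $-O(1)$, by \eqref{slice} with $\eps=1$ and the boundedness of $\phi$.

Finally, draw the $u_j$ independently and uniformly from $[1,2]$. The function $\Psi_M$ is convex in $u_j$, with derivative $O(4^{-j}M^{4/5})$. So its second difference in $u_j$ is nonnegative and has mean $O(\eta^24^{-j}M^{4/5})$. By Markov's inequality, $(t,0,u)$ is good with probability $1-O(M^{-1/5})$. Averaging the increments over $u$ and summing over $M$ gives $\liminf M^{-1}\E\ln Z\ge P$.

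\section{Proof of Lemma \ref{lem:hard}}
\emph{(a)} Let $u$ solve \eqref{rec} with $u(t_1,\cdot)=f_b$, where $t_1\le1$. Let $dX_t=dW_t-\frac\gamma2\nabla u(t,X_t)\,dt$ with $X_0=0$. It\^o's formula gives
\[
u(0,0)=\E\Bigl[f_b(X_{t_1})+\frac14\int_0^{t_1}\gamma|\nabla u(t,X_t)|^2dt\Bigr].
\]
Also $\sqrt{f_b(W_{t_1})}\le\sqrt{f_b(X_{t_1})}+\frac12\int_0^{t_1}\gamma|\nabla u|\,dt$. The Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{lowb}
\Bigl(1+\int_0^{t_1}\gamma\Bigr)\Phi^{t_1}_\gamma[f_b]\ge\E f_b(W_{t_1})\ge(\sqrt b-1)_+^2 .
\end{equation}
The case $t_1=1$ is (a).

\emph{(b)} Let $u$ be the solution that defines $J_b(m)$, with $m=1$ on $[t_1,1)$. Put
\[
A_b(t,z)=-\ln\PP\bigl(|z+\sqrt{1-t}\,\xi|^2\ge b\bigr).
\]
We claim that
\begin{equation}\label{delay}
u(t,z)\le\varrho(t)A_b(t,z),\qquad\varrho(t)=\frac{1-t}{\Lambda_m(t)}.
\end{equation}
Equality holds for $t\ge t_1$. Let $y$ be the conditional mean of $\xi$ given the event in $A_b$. Then $\frac14(1-t)|\nabla A_b|^2=|y|^2$. Conditional Jensen gives $e^{2|y|^2}\le e^{A_b}\E e^{2\re\bar y\xi}=e^{A_b+|y|^2}$, so $|y|^2\le A_b$. Since $m\varrho\le1$ and $\mathcal L_1A_b=0$,
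\[
\mathcal L_m(\varrho A_b)=\frac{1-m\varrho}{\Lambda_m}\Bigl(\frac{1-t}4|\nabla A_b|^2-A_b\Bigr)\le0 .
\]
Now (P3) proves \eqref{delay}. We have $A_b(0,0)=b$ and $A_b(t_1,z)\ge f_b(z)/(1-t_1)$. So \eqref{lowb}, \eqref{delay} and (P1) give
\[
(\sqrt b-1)_+^2\le\Lambda_m(0)J_b(m)\le b .
\]
Thus $J_{\theta b}\le\frac{1+\theta}2J_b$ for all $b$ larger than some $B_0(\theta)$.

For $b\le B_0$, use (F1) to write $J_b(m)=-\E\ln(1-X_b)=\sum_{n\ge1}\E X_b^n/n$, where
\[
X_b=\sum_\zeta v_\zeta\,\PP_\xi\bigl(|z_\zeta+\sqrt{1-q_d}\,\xi|^2<b\bigr)
\]
and $z_\zeta$ is a circular Gaussian field with covariance $q_{\zeta\wedge\zeta'}$. Each $\E X_b^n$ is an average of probabilities $\PP(\max_{l\le n}|z_l|^2\le b)$, for centered Gaussian vectors with $\mathcal{CN}(0,1)$ coordinates. These probabilities are at most $1-e^{-B_0}$. The ratio $\PP(|g|\le\sqrt\theta s)/\PP(|g|\le s)$ is bounded away from $1$ for bounded $s>0$. So the S-inequality gives $\E X_{\theta b}^n\le\vartheta'\,\E X_b^n$, with $\vartheta'<1$ depending only on $\theta$. Take $\vartheta=\max(\vartheta',\frac{1+\theta}2)$.

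\emph{(c)} Put $\eta=\delta/\ln^2(1/\delta)$ and $G=(\theta-\theta^{3/2})\ln(1/\delta)$. Take $\delta$ so small that $G\ge4$. For every real $y$,
\[
-\ln\PP(\re\xi\ge y)\le(y+G)_+^2+e^{-G^2/4}.
\]
For $y\le-G/2$ this follows from the Gaussian tail bound. Otherwise the probability is at least $\pi^{-1/2}e^{-(y_++1)^2}$, and $y+G\ge y_++2$. Taking $y=(\theta^{3/2}\sqrt b-|z|)/\sqrt\eta$ gives, for $b\ge\delta$,
\[
\eta A_{\theta^3b}(1-\eta,z)\le f_{\theta^2b}(z)+\eta e^{-G^2/4}.
\]
Put $\Lambda=\Lambda_m(1-\eta)$ and $x=\eta/\Lambda\ge1$. By \eqref{delay} and (P1),
\begin{equation}\label{Jb}
J_{\theta^3b}(m)\le\Lambda^{-1}\Phi^{1-\eta}_{m/\Lambda}[f_{\theta^2b}]+xe^{-G^2/4}.
\end{equation}

Let $\ell=\theta-\eta/(1-a)$ and $t_0=1-\eta-\ell$. Then $t_0\ge0$ and $t_0+a\ell=a'$, and $\ell\ge\theta^2$ for small $\delta$. The function $\gamma(s)=\ell\,m(t_0+\ell s)/\Lambda$ lies in $\cG$ and vanishes on $[0,a)$. The value $\Phi^{1-\eta}_{m/\Lambda}[f_{\ell b}]$ is at most the maximum of its solution at time $t_0$. By (P2) this maximum is at $z=0$, where Brownian scaling gives the value $\ell\Phi_\gamma[f_b]$. Moreover $\lambda_\gamma(s)=\Lambda_m(t_0+\ell s)/\Lambda$. Hence \eqref{A2} yields
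\[
\Lambda^{-1}\int\Phi^{1-\eta}_{m/\Lambda}[f_{\theta^2b}]\,d\mu\le\frac\ell\Lambda\int_a^1\frac{ds}{\lambda_\gamma(s)}=\int_{a'}^{1-\eta}\frac{dt}{\Lambda_m(t)}=:I .
\]
By (A1), $\mu([\delta,\infty))=O(\delta^{-1}\ln(1/\delta))$. So $e^{-G^2/4}\mu([\delta,\infty))\le\frac12$ for small $\delta$. Integrating \eqref{Jb} bounds the left side of (c) by $I+x/2$.

On the other hand, restrict the integral defining $S_{a'}(m)$ to $[a',1-\Lambda]$, and use $\Lambda_m\le\Lambda$ on $[1-\eta,1-\Lambda]$. This gives $S_{a'}(m)\ge I+x-1+\ln\Lambda$. The left side of (c) therefore exceeds $S_{a'}(m)$ by at most
\[
\ln\frac1\eta+1+\ln x-\frac x2\le\ln\frac2\eta ,
\]
which proves (c).

\end{document}
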